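\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{\bf The Oscillation Threshold of a Linear Delay Impulsive Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We close the gap between explicit oscillation and non-oscillation conditions for the equation
$$
\dot x(t)+\sum_{k=1}^m A_k(t)x[h_k(t)]=0,\qquad x(\tau_j)=B_jx(\tau_j-0),
$$
where $A_k\ge0$, $B_j>0$ and the delays may be non-monotone and unbounded. Let $q_n(\lambda)$ be the upper limit of a certain explicit iterated integral of the coefficients $\lambda A_k$. All solutions oscillate if $q_n(1)>1$, and we prove that a non-oscillating solution exists if
$$
q_n(\Gamma_n)\le1,\qquad \Gamma_n=\min\{3,\ e^{2\pi^2/n^2}\}.
$$
The factor $\Gamma_n$ is the same for all equations, and the constant $2\pi^2$ is best possible. We also obtain a variational necessary and sufficient condition for oscillation, and the optimal $\liminf$--$\limsup$ test for several non-monotone delays.
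\end{abstract}

\section{Introduction}

Let $p\ge0$ and let $h$ be non-decreasing. All solutions of $\dot x(t)+p(t)x[h(t)]=0$ oscillate if the upper limit of $\int_{h(t)}^tp(s)\,ds$ exceeds $1$. A positive solution exists if this integral is eventually at most $1/e$ (see \cite{GL}). Much of oscillation theory is concerned with the gap between these two conditions. Pituk, Stavroulakis and Stavroulakis \cite{PSS} found the best oscillation condition in terms of the lower and upper limits of the integral. These two numbers, however, do not determine whether the equation is oscillatory.

Less is known for several or non-monotone delays. Berezansky and Braverman \cite{BB} showed that impulses can be absorbed into the coefficients, and that non-oscillation is equivalent to the solvability of a nonlinear integral inequality. This criterion is exact. To apply it one must either find a solution or prove that an infinite sequence of successive approximations converges (compare \cite[Section 3.1]{GL}). The classical constants do not carry over directly to such equations \cite{BB2,BK}.

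Finitely many of these approximations enter the iterative oscillation tests of Koplatadze and Kvinikadze \cite{KK}, of Braverman, Chatzarakis and Stavroulakis \cite{BCS}, and of many other papers, for instance \cite{ACS,ABES,IKS}. Chudinov \cite{Ch1,Ch2} introduced the domains of integration suited to general delays. All these tests are sufficient conditions. Criteria that are also close to necessary are known under extra structure, such as slow variation \cite{GPS}. For arbitrary delays we know of no explicit test that has been proved necessary, even up to a constant factor.

Here we prove that the $n$-th iterative test, taken over Chudinov's domains, is necessary up to the factor $\Gamma_n$ in the coefficients. This holds uniformly in the number of delays, their size and regularity, and the impulses. Already the first test locates the oscillation threshold of every equation within a factor of $3$. The $n$-th test locates it with relative error at most about $2\pi^2/n^2$, and this bound is asymptotically attained.

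The proof rests on a variational description of oscillation. To each oscillatory equation we attach a probability measure under which the averaged successive approximations grow at least as fast as those of $\dot x(t)+e^{-1}x(t-1)=0$. The description is in the spirit of the Donsker--Varadhan formula for a principal eigenvalue \cite{DV}, and a functional of similar shape occurs in Percus's theory of hard rods \cite{P}. In oscillation theory, adjoint test functions are used in Domshlak's comparison method (see \cite{BD}), and logarithmic estimates were used by Li \cite{Li}. Both give sufficient conditions.

The results are arranged as follows. Theorem 1 gives two necessary and sufficient non-oscillation conditions. Theorem 2 extends the $1/e$ test to a sequence of tests with sharp constants. Theorem 3 is the main result; its corollaries give a formula for the threshold and an averaging principle. Theorem 4 compares a general equation with an equation having one monotone delay. It leads to Theorem 5, which shows that the bound of \cite{PSS} remains the optimal one for several non-monotone delays and impulses.

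\section{Preliminaries}

We study the equation
\begin{equation}\label{e1}
\dot x(t)+\sum_{k=1}^mA_k(t)x[h_k(t)]=0,\qquad t\ge0,
\end{equation}
\begin{equation}\label{e2}
x(\tau_j)=B_jx(\tau_j-0),\qquad j=1,2,\dots
\end{equation}
The following hypotheses are in force throughout.

(a1) $0<\tau_1<\tau_2<\dots$, $\tau_j\to\infty$, and $B_j>0$.

(a2) The $A_k\ge0$ are Lebesgue measurable and bounded on finite intervals.

(a3) The $h_k$ are Lebesgue measurable, $h_k(t)\le t$, and $h_k(t)\to\infty$ as $t\to\infty$.

A solution on $[t_0,\infty)$ is right continuous, is absolutely continuous between the points $\tau_j$, and satisfies \eqref{e1} almost everywhere and \eqref{e2} for $\tau_j>t_0$. It is uniquely determined by $x(t_0)$ and a bounded Borel initial function on $(-\infty,t_0)$; see \cite[Lemma 1]{BB}.

\medskip
{\bf Definition.} The equation \eqref{e1},\eqref{e2} is {\em non-oscillatory} if for some $t_0$ it has a solution positive on $[t_0,\infty)$. Otherwise it is {\em oscillatory}.
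\medskip

The substitution $x(t)=y(t)\prod_{\tau_j\le t}B_j$ preserves signs. It turns \eqref{e1},\eqref{e2} into the equation without impulses found in \cite{BB}:
\begin{equation}\label{e3}
\dot y(t)+\sum_{k=1}^ma_k(t)y[h_k(t)]=0,\qquad
a_k(t)=A_k(t)\prod_{h_k(t)<\tau_j\le t}B_j^{-1}.
\end{equation}
Empty products equal $1$.

For $T\ge0$ put $a_k^T(t)=a_k(t)$ if $h_k(t)\ge T$, and $a_k^T(t)=0$ otherwise. Terms with the factor $a_k^T(t)=0$ are always read as zero. Let $y_T$ be the solution of \eqref{e3} with $y_T(T)=1$ and $y_T=0$ on $(-\infty,T)$, so that $\dot y_T=-\sum_ka_k^Ty_T[h_k]$. Denote
$$
(F_Tv)(t)=\sum_{k=1}^ma_k^T(t)\exp\Big\{\int_{h_k(t)}^tv(\xi)\,d\xi\Big\},
\qquad E_k(t)=\{s>t:\ h_k(s)\le t\}.
$$
By (a3) the sets $E_k(t)$ are bounded, uniformly for bounded $t$. For $\lambda>0$ define $u_n^T=u_n^T(\cdot,\lambda)$ and $Q_n^T$ by
$$
u_0^T=0,\qquad u_{n+1}^T=\lambda F_Tu_n^T,
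$$
\begin{equation}\label{Q}
Q_n^T(t,\lambda)=\lambda\sum_{k=1}^m\int_{E_k(t)}a_k^T(s)
\exp\Big\{\int_{h_k(s)}^tu_n^T(\xi,\lambda)\,d\xi\Big\}ds .
\end{equation}
These functions are locally bounded, non-decreasing in $n$ and $\lambda$, and non-increasing in $T$. We omit the index $T=0$.

Induction on $n$ and (a3) show that, for fixed $n$ and $T$, we have $u_n^T=u_n$ and $Q_n^T=Q_n$ for all large $t$. Therefore
$$
q_n(\lambda)=\limsup_{t\to\infty}Q_n^T(t,\lambda)
$$
does not depend on $T$. For example,
$$
q_1(\lambda)=\limsup_{t\to\infty}\ \lambda\sum_{k=1}^m\int_{E_k(t)}a_k(s)
\exp\Big\{\lambda\int_{h_k(s)}^t\sum_{i=1}^ma_i(\xi)\,d\xi\Big\}ds .
$$

The next lemma is known (compare \cite[Theorem 1]{BB} and \cite[Section 3.1]{GL}). We include the short proof.

\begin{lemma}\label{L1}
1) Let $T<b\le\infty$. Then $y_T>0$ on $[T,b)$ if and only if the inequality $v\ge F_Tv$ has a non-negative locally integrable solution on $[T,b)$. In this case $u_n^T(\cdot,1)$ increases to $-\dot y_T/y_T$ almost everywhere on $[T,b)$.

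2) The equation \eqref{e1},\eqref{e2} is non-oscillatory if and only if $y_T>0$ on $[T,\infty)$ for some $T$. This is so whenever some function $y$ is positive and satisfies $\dot y+\sum_ka_ky[h_k]\le0$ for all large $t$.
\end{lemma}

{\bf Proof.} If $y_T>0$, then $v=-\dot y_T/y_T$ satisfies $v=F_Tv$. Conversely, let $v\ge F_Tv$. Then $u_n^T(\cdot,1)\le v$ for all $n$, and the limit $u$ satisfies $u=F_Tu$. By uniqueness $y_T(t)=\exp\{-\int_T^tu\}$. This proves 1).

A positive $y_T$ is a non-oscillating solution of \eqref{e3}. If $y$ is as in 2), then $v=-\dot y/y$ satisfies $v\ge F_Tv$ on $[T,\infty)$ for large $T$, and 1) applies. \hfill$\square$

\medskip
In particular, non-oscillation is preserved when the coefficients decrease.

\section{Non-oscillation Criteria}

{\bf Definition.} A {\em test family on} $[T,b]$, $b<\infty$, consists of bounded measurable functions $\varphi_1,\dots,\varphi_m\ge0$ with $\sum_k\int\varphi_k=1$, where $\varphi_k$ vanishes outside $[T,b]$ and wherever $a_k^T=0$. We put
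$$
G(t)=\sum_{k=1}^m\int_{E_k(t)}\varphi_k(s)\,ds,\qquad
J(\varphi)=\sum_{k=1}^m\int_{\{\varphi_k>0\}}\varphi_k(t)\ln\frac{e\,a_k(t)G(t)}{\varphi_k(t)}\,dt .
$$

The integrands in $J$ are bounded above, so $J(\varphi)\in[-\infty,\infty)$ is well defined. For measurable $v\ge0$ Tonelli's theorem gives
\begin{equation}\label{Fub}
\int_T^bG(t)v(t)\,dt=\sum_{k=1}^m\int_T^b\varphi_k(s)\int_{h_k(s)}^sv(\xi)\,d\xi\,ds .
\end{equation}

\begin{lemma}\label{L2}
Let $\varphi$ be a test family on $[T,b]$ with $J(\varphi)>-\infty$, and let $v\ge0$ be bounded and measurable. Then
$$
\int_T^bG\,F_Tv\,dt>\exp\Big\{J(\varphi)-1+\int_T^bGv\,dt\Big\}.
$$
\end{lemma}

{\bf Proof.} On the set $\{\varphi_k>0\}$ put
$$
Z_k(t)=\frac{a_k(t)G(t)}{\varphi_k(t)}\exp\Big\{\int_{h_k(t)}^tv\Big\}.
$$
Then $\int G\,F_Tv\ge\sum_k\int\varphi_kZ_k$. By \eqref{Fub}, $\sum_k\int\varphi_k\ln Z_k=J(\varphi)-1+\int Gv$. Jensen's inequality for the probability measure $\varphi_k(t)\,dt$ on $\{1,\dots,m\}\times[T,b]$ now gives the non-strict inequality.

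In the case of equality, $Z_k(t)$ is almost everywhere equal to one positive constant. Then $\sum_k\varphi_k\le CG$ for some $C$, and
$$
G(t)\le\int_t^b\sum_k\varphi_k\le C\int_t^bG .
$$
Gronwall's inequality gives $G=0$. Hence $\varphi=0$, which is impossible. \hfill$\square$

\begin{lemma}\label{L3}
If $b$ is the first zero of $y_T$ in $(T,\infty)$, then there is a test family on $[T,b]$ with $J(\varphi)=0$.
\end{lemma}

{\bf Proof.} Write $y=y_T$. This function is positive and non-increasing on $[T,b)$. Let $z$ be the bounded solution of the adjoint Volterra equation
$$
z(t)=1-\sum_{k=1}^m\int_{D_k(t)}a_k(s)z(s)\,ds,\qquad t\in[T,b],
$$
where $D_k(t)=\{s\in(t,b]:h_k(s)>t\}$. By Fubini's theorem and $y(b)=0$,
\begin{align*}
\int_t^b\dot yz\,d\xi
&=-y(t)-\sum_k\int_{D_k(t)}a_k(s)z(s)\big(y[h_k(s)]-y(t)\big)\,ds\\
&=-y(t)z(t)-\sum_k\int_{D_k(t)}a_k(s)y[h_k(s)]z(s)\,ds .
\end{align*}
The left-hand side equals $-\sum_k\int_t^ba_k^Ty[h_k]z\,ds$, and $a_k=a_k^T$ on $D_k(t)$. Consequently
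\begin{equation}\label{yz}
y(t)z(t)=\sum_{k=1}^m\int_{E_k(t)\cap(t,b]}a_k^T(s)y[h_k(s)]z(s)\,ds .
\end{equation}

Since $z(t)\to1$ as $t\to b$, we have $z>0$ on some interval $[c,b]$ with $T<c<b$. On $[T,c]$ we divide \eqref{yz} by $y(t)\ge y(c)>0$. We obtain a Volterra equation for $z$ with a bounded non-negative kernel and a non-negative free term. Thus $z\ge0$ on $[T,b]$.

Put $\varphi_k=\gamma\,a_k^Ty[h_k]z$ on $[T,b]$. Then $\sum_k\varphi_k=-\gamma\dot yz$. The function $-\dot yz$ has a positive integral, because $y(c)>y(b)$. So $\gamma>0$ can be chosen to make $\varphi$ a test family.

By \eqref{yz}, $G=\gamma yz$. With $u=-\dot y/y$ we have $Gu=\sum_k\varphi_k$ and, for $t<b$ with $\varphi_k(t)>0$,
$$
\frac{a_k(t)G(t)}{\varphi_k(t)}=\frac{y(t)}{y[h_k(t)]}=\exp\Big\{-\int_{h_k(t)}^tu\Big\}.
$$
Hence \eqref{Fub} yields $J(\varphi)=1-\int Gu=0$. \hfill$\square$

\medskip
We can now characterize non-oscillation without solving any equation or inequality.

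\begin{theorem}\label{T1}
Under (a1)--(a3) the following statements are equivalent.

1) The equation \eqref{e1},\eqref{e2} is non-oscillatory.

2) For some $T$, every test family on every interval $[T,b]$ satisfies $J(\varphi)<0$.

3) For some $T$ and every $b>T$,\ \ $\sup_n\sup_{T\le t\le b}Q_n^T(t,1)<1$.
\end{theorem}

{\bf Proof.} We prove $1)\Longleftrightarrow2)$ and then $1)\Longleftrightarrow3)$.

\smallskip
{\bf 1) $\Longrightarrow$ 2).} Let $y_T>0$ and $u=-\dot y_T/y_T=F_Tu$. Take a test family with $J(\varphi)>-\infty$ and put $M=\int Gu$. Lemma \ref{L2} gives $M>e^{J(\varphi)}e^{M-1}\ge e^{J(\varphi)}M$. Hence $J(\varphi)<0$.

\smallskip
{\bf 2) $\Longrightarrow$ 1).} By Lemma \ref{L3}, $y_T$ has no zeros.

\smallskip
{\bf 1) $\Longrightarrow$ 3).} If $y=y_T$ is positive on $[T,t]$, then Lemma \ref{L1} and monotone convergence give
\begin{equation}\label{Qinf}
\sup_nQ_n^T(t,1)=\frac1{y(t)}\sum_{k=1}^m\int_{E_k(t)}a_k^T(s)y[h_k(s)]\,ds .
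\end{equation}
Let $y>0$ on $[T,\infty)$. Choose $b'>b$ such that $E_k(t)\subset(t,b']$ for all $k$ and $t\le b$. For $t\in[T,b]$ the right-hand side of \eqref{Qinf} is at most
$$
\frac{y(t)-y(b')}{y(t)}\le1-y(b')<1 .
$$

{\bf 3) $\Longrightarrow$ 1).} Suppose that $y=y_T$ has a first zero $b$. For $T\le t<b$,
$$
y(t)=\sum_k\int_t^ba_k^Ty[h_k]\,ds
\le\sum_k\int_{E_k(t)}a_k^Ty[h_k]\,ds+y(t)\int_t^b\sum_ka_k\,ds .
$$
So \eqref{Qinf} is at least $1-\int_t^b\sum_ka_k$. This tends to $1$ as $t\to b$, which contradicts 3). \hfill$\square$

\medskip
By 2), any choice of test families produces an oscillation test, and every oscillatory equation is detected by some choice. Taking $\varphi_k$ proportional to $a_k^T$ gives a logarithmic condition of the type found by Li \cite{Li} for constant delays.

Everything below in this section and the next uses one consequence of Lemmas \ref{L2} and \ref{L3}. Suppose the equation is oscillatory, and let $T\ge0$ and $\lambda>0$ be arbitrary. Then $y_T$ has a first zero $b$. With $\varphi$ from Lemma \ref{L3}, the numbers
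\begin{equation}\label{M}
M_j=\int_T^bGu_j^T\,dt=\sum_{k=1}^m\int_T^b\varphi_k(s)\int_{h_k(s)}^su_j^T(\xi,\lambda)\,d\xi\,ds
\end{equation}
satisfy
\begin{equation}\label{rec}
M_0=0,\qquad M_{j+1}>\lambda e^{M_j-1},\quad j=0,1,\dots
\end{equation}
With equality in place of the inequality, this is the recursion for the approximations $u_j$ of the equation $\dot x(t)+e^{-1}x(t-1)=0$.

Define $\ell_0=0$ and $\ell_{j+1}=e^{\ell_j-1}$. Thus $\ell_1=1/e$, $\ell_2\approx0.531$, $\ell_3\approx0.626$, and $\ell_n\to1$.

\begin{theorem}\label{T2}
Let (a1)--(a3) hold and $n\ge1$. If
$$
\int_{h_k(t)}^tu_n(\xi,1)\,d\xi\le\ell_n,\qquad k=1,\dots,m,
$$
for all large $t$, then \eqref{e1},\eqref{e2} is non-oscillatory. For each $n$ the constant $\ell_n$ is best possible.
\end{theorem}

{\bf Proof.} Suppose the equation is oscillatory. Take $\lambda=1$ and $T$ so large that the hypothesis holds for $t\ge T$. Then \eqref{M} gives $M_n\le\ell_n$, while \eqref{rec} gives $M_n>\ell_n$, a contradiction.

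For $\dot x(t)+px(t-1)=0$ the integral is eventually constant. Its value is continuous in $p$ and equals $\ell_n$ at $p=1/e$. This equation is oscillatory for every $p>1/e$, so $\ell_n$ cannot be increased. \hfill$\square$

\medskip
For $n=1$ this is the $1/e$ test of \cite[Theorem 3]{BB}.

\section{Two-sided Tests and the Oscillation Threshold}

We first show that a bound on $Q_n$ limits the growth of the next approximation.

\begin{lemma}\label{L4}
Let $n\ge1$, $q\ge1$, and $Q_n^T(t,\lambda)\le q$ for $t\ge T$. Then for $T\le c\le d$
$$
\int_c^du_{n+1}^T\,dt\le q\Big(1+2\int_c^du_n^T\,dt\Big).
$$
\end{lemma}

{\bf Proof.} Put $W_k(s,t)=\exp\{\int_{h_k(s)}^tu_n^T\}$. For $s\in(c,d]$ and $\eta=\max\{h_k(s),c\}$ we have
$$
W_k(s,s)=W_k(s,\eta)+\int_\eta^su_n^T(t)W_k(s,t)\,dt .
$$
Multiply by $\lambda a_k^T(s)$, integrate over $s\in(c,d]$ and sum over $k$. The left-hand side becomes $\int_c^du_{n+1}^T$.

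In the first term on the right, the points with $h_k(s)\le c$ belong to $E_k(c)$ and contribute at most $Q_n^T(c,\lambda)\le q$. At the other points $W_k(s,\eta)=1$, so they contribute at most $\int_c^du_1^T\le\int_c^du_n^T$.

In the second term $s\in E_k(t)$ whenever $\eta<t<s$. So this term contributes at most $\int_c^du_n^T(t)Q_n^T(t,\lambda)\,dt\le q\int_c^du_n^T$. Adding the three bounds proves the lemma. \hfill$\square$

\medskip
Denote
$$
\Gamma_n=\min\{3,\ e^{2\pi^2/n^2}\},\qquad n=1,2,\dots
$$

\begin{lemma}\label{L5}
Let $n\ge1$ and $\lambda\ge1$. If the numbers $M_j$ satisfy \eqref{rec} and $M_{n+1}\le1.01\,(2M_n+1)$, then $\lambda<\Gamma_n$.
\end{lemma}

{\bf Proof.} If $\lambda\ge3$, then $M_n\ge3/e>1.1$ and
$$
M_{n+1}\ge3e^{M_n-1}\ge3M_n>1.01\,(2M_n+1).
$$
Hence $\lambda<3$. Next, $e^{M-1}>1.01\,(2M+1)$ for $M\ge3$. Hence $M_n<3$ and $M_{n+1}<7.1$.

Put $\varepsilon=\ln\lambda$, $N=n+1$ and $\delta=\pi/N$. For any $c,c'>0$, the inequality $\xi\ge1+\ln\xi$ and \eqref{rec} give
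\begin{equation}\label{cc}
c'M_{j+1}\ge c\Big(1+\ln\frac{c'M_{j+1}}c\Big)\ge cM_j+c\Big(\varepsilon+\ln\frac{c'}c\Big).
\end{equation}
For $\theta\in(0,\delta)$ let $c_j=\sin^2(\theta+j\delta)>0$, $j=0,\dots,N$. Apply \eqref{cc} with $(c,c')=(c_j,c_{j+1})$ for $j\le N-2$, and with $(c,c')=(c_{N-1},c_N/2)$ for $j=N-1$. The sum telescopes to
$$
\tfrac12c_NM_N+c_{N-1}\ln2\ \ge\ \sum_{j=0}^{N-1}c_j\Big(\varepsilon+\ln\frac{c_{j+1}}{c_j}\Big).
$$

We integrate this inequality over $\theta\in(0,\delta)$. The integrals of $c_N=\sin^2\theta$ and $c_{N-1}=\sin^2(\delta-\theta)$ are at most $\delta^3/3$. So the integral of the left-hand side is less than $2\delta^3$. The integral of the right-hand side is
$$
\int_0^\pi\sin^2s\,\Big(\varepsilon+\ln\frac{\sin^2(s+\delta)}{\sin^2s}\Big)ds
=\frac\pi2\varepsilon-\pi\sin^2\delta .
$$
Here we used the Fourier expansion $\ln\sin^2s=-2\ln2-2\sum_{i\ge1}i^{-1}\cos2is$. Therefore
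$$
\varepsilon<2\delta^2+\frac{4\delta^3}\pi=\frac{2\pi^2}{N^2}\Big(1+\frac2N\Big)\le\frac{2\pi^2}{(N-1)^2},
$$
which completes the proof. \hfill$\square$

\medskip
The following theorem is the main result. Its first part is the iterative test of \cite{KK,BCS} taken over the sets $E_k(t)$ of \cite{Ch1}, and we do not claim it as new. The new assertions are the converse 2) and its optimality 3).

\begin{theorem}\label{T3}
Let (a1)--(a3) hold and $n\ge1$.

1) If $q_n(1)>1$, then \eqref{e1},\eqref{e2} is oscillatory.

2) If $q_n(\Gamma_n)\le1$, then \eqref{e1},\eqref{e2} is non-oscillatory.

3) If $0<c<2\pi^2$, then for all large $n$ assertion 2) becomes false when $\Gamma_n$ is replaced by $e^{c/n^2}$.
\end{theorem}

{\bf Proof.} 1) This follows from the implication $1)\Longrightarrow3)$ of Theorem \ref{T1}, since $q_n$ does not depend on $T$.

2) Put $\lambda=\Gamma_n$ and choose $T$ such that $Q_n(t,\lambda)\le1.01$ for $t\ge T$. The same bound then holds for $Q_n^T$. Suppose the equation is oscillatory, and define $M_j$ by \eqref{M}. These numbers satisfy \eqref{rec}.

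Apply Lemma \ref{L4} to the intervals $[h_k(s),s]$ with $\varphi_k(s)>0$. Multiply by $\varphi_k(s)$, integrate and sum over $k$. We obtain
$$
M_{n+1}\le1.01\,(2M_n+1).
$$
Lemma \ref{L5} gives $\lambda<\Gamma_n$, a contradiction.

3) Choose $\omega>0$ with $c<\omega^2<2\pi^2$, and put $\delta=\omega/n$ and $\lambda=e^{c/n^2}$. Consider
$$
\dot x(t)+px(t-1)=0,\qquad p=\exp\{-1+(\omega^2-c)/n^2\}.
$$
This equation is oscillatory, since $p>1/e$. For large $t$ the functions $u_j(t,\lambda)$, $1\le j\le n$, are constants $e^{\xi_j}$, where
$$
\xi_1=\delta^2-1,\qquad\xi_{j+1}=\delta^2+e^{\xi_j}-1 .
$$
Moreover, $q_n(\lambda)=e^{\delta^2-1}\int_0^1\exp\{se^{\xi_n}\}\,ds$.

The function $\eta(s)=\sqrt2\tan\big((s-\omega/2)/\sqrt2\big)$ solves $\eta'=1+\eta^2/2$ on the whole of $[0,\omega]$. Define $\eta_1=\eta(0)$ and
$$
\delta\eta_{j+1}=\delta^2+e^{\delta\eta_j}-1 .
$$
For large $n$ we have $\xi_1\le\delta\eta_1$, and so $\xi_j\le\delta\eta_j$ for all $j$. On bounded sets this recursion reads
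$$
\eta_{j+1}=\eta_j+\delta(1+\eta_j^2/2)+O(\delta^2).
$$
By the convergence of Euler's method, $\eta_n\to\eta(\omega)$ as $n\to\infty$. Thus $\limsup_n\xi_n\le0$, and $q_n(\lambda)\le1-1/e+o(1)$. So $q_n(\lambda)<1$ for all large $n$, although the equation is oscillatory. \hfill$\square$

\medskip
{\bf Definition.} The {\em oscillation threshold} $\Lambda\in[0,\infty]$ of \eqref{e1},\eqref{e2} is the supremum of those $\lambda\ge0$ for which the equation with coefficients $\lambda A_k$ is non-oscillatory.
\medskip

The equation itself is oscillatory if $\Lambda<1$ and non-oscillatory if $\Lambda>1$. Denote $\lambda_n=\sup\{\lambda>0:\ q_n(\lambda)\le1\}$, with $\sup\emptyset=0$.

\medskip
{\bf Corollary 1.} {\em For every equation satisfying (a1)--(a3) and every $n\ge1$,
$$
\lambda_n/\Gamma_n\le\Lambda\le\lambda_n .
$$
In particular, $\Lambda=\lim_n\lambda_n$. If $\Lambda\ne1$, then one of the tests 1), 2) of Theorem \ref{T3} applies as soon as $n>\pi\sqrt{2/|\ln\Lambda|}$.}

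\medskip
{\bf Proof.} Apply Theorem \ref{T3} to the coefficients $\lambda A_k$. If $\lambda<\Lambda$, then $q_n(\lambda)\le1$. If $q_n(\lambda)\le1$, then $\lambda/\Gamma_n\le\Lambda$. This gives the two inequalities.

For $n$ as in the last statement, $\ln\Gamma_n<|\ln\Lambda|$. If $\Lambda<1$, then $\lambda_n<1$ and $q_n(1)>1$. If $\Lambda>1$, then $\Gamma_n<\Lambda$ and $q_n(\Gamma_n)\le1$. \hfill$\square$

\medskip
The borderline case $\Lambda=1$ is covered by Theorem \ref{T1}. We have not determined the smallest admissible factor for each fixed $n$. The next example shows that no such factor exists for $n=0$, that is, for the test without iteration.

\medskip
{\bf Example.} Consider $\dot x(t)+x(t)+e^{-r}x(t-r)=0$ with $r\ge1$. Multiply the coefficients by $\lambda$ and substitute $x=e^{-\lambda t}w$. The resulting equation is non-oscillatory exactly when $\lambda re^{(\lambda-1)r}\le1/e$. Hence $1/2\le\Lambda<1$.

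Here $q_0(\lambda)=\lambda re^{-r}$, so the test $q_0(\lambda)>1$ detects oscillation only for $\lambda>e^r/r$. The classical $1/e$ test detects non-oscillation only for $\lambda<1/(er)$. Both tests miss the threshold by factors that are unbounded in $r$, whereas $\Lambda\le\lambda_1\le3\Lambda$.
\medskip

Corollary 1 also shows that the threshold is unchanged by perturbations which are small only on average. Pointwise comparison of coefficients does not give this.

\medskip
{\bf Corollary 2.} {\em Let two equations have the same constant delays $h_k(t)=t-r_k$, and let their coefficients $a_k$, $\tilde a_k$ in \eqref{e3} be bounded. If for every $k$ and $s>0$
$$
\lim_{t\to\infty}\int_t^{t+s}(a_k-\tilde a_k)\,d\xi=0,
$$
then the two equations have the same oscillation threshold.}

\medskip
{\bf Proof.} By boundedness, the convergence is locally uniform in $s$. Integration by parts gives $\int_t^{t+s}(a_k-\tilde a_k)f\,d\xi\to0$, uniformly over functions $f$ with a common bound and a common Lipschitz constant.

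Each $u_n$ is bounded. So for large arguments the exponential factors in $F_0u_n$ and in \eqref{Q} are such functions. By induction on $n$, $\int_t^{t+s}(u_n-\tilde u_n)\,d\xi\to0$ locally uniformly in $s$. It follows that $Q_n-\tilde Q_n\to0$ as $t\to\infty$. Hence $\lambda_n=\tilde\lambda_n$ for every $n$, and Corollary 1 applies. \hfill$\square$

\section{Oscillation Conditions in Terms of Lower and Upper Limits}

Finally we determine exactly what can be concluded without iteration, from the lower and upper limits of
$$
K(t)=\sum_{k=1}^m\int_{E_k(t)}A_k(s)\prod_{h_k(s)<\tau_j\le s}B_j^{-1}\,ds .
$$
Put $R(t)=\int_0^t\sum_ka_k(s)\,ds$. Then
\begin{equation}\label{RK}
R(t)+K(t)=\sum_{k=1}^m\int_{\{s\ge0:\ h_k(s)\le t\}}a_k(s)\,ds ,
\end{equation}
so the function $R+K$ is non-decreasing. The next theorem is a rearrangement result of Hardy--Littlewood type.

\begin{theorem}\label{T4}
Let (a1)--(a3) hold and $R(t)\to\infty$. Let $H$ be continuous and strictly increasing, with $H(\sigma)\le\sigma$ and
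$$
H\big(R(t)+K(t)\big)\ge R(t)\quad\mbox{for all large }t .
$$
If \eqref{e1},\eqref{e2} is non-oscillatory, then so is the equation
\begin{equation}\label{H}
\dot w(\sigma)+w[H(\sigma)]=0 .
\end{equation}
\end{theorem}

{\bf Proof.} Let $y$ be a solution of \eqref{e3} that is positive and non-increasing on $[T,\infty)$. We take $T$ so large that the condition on $H$ holds for $t\ge T$. Since $R(t)\to\infty$, we have $y(t)\to0$. The function $y$ is constant on every interval where $R$ is constant. Hence $y(t)=z(R(t))$ with $z$ continuous, positive and non-increasing.

Fix $t$ so large that $H(R(t))\ge R(T)$ and $h_k(s)\ge T$ for all $s\ge t$ and all $k$. For $0<v\le y(T)$ let $c$ be the last point at which $y(c)\ge v$. For $s>t$, the inequality $y[h_k(s)]\ge v$ is equivalent to $h_k(s)\le c$. For $\sigma>R(t)$, the inequality $z[H(\sigma)]\ge v$ is equivalent to $H(\sigma)\le R(c)$, and this implies $\sigma\le R(c)+K(c)$. Using \eqref{RK}, we obtain
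\begin{align*}
{\rm mes}\,\{\sigma>R(t):z[H(\sigma)]\ge v\}&\le\max\{R(c)+K(c)-R(t),\,0\}\\
&\le\sum_k\int_{\{s>t:\ y[h_k(s)]\ge v\}}a_k(s)\,ds .
\end{align*}
Integration in $v$ gives
$$
\int_{R(t)}^\infty z[H(\sigma)]\,d\sigma\le\sum_k\int_t^\infty a_k(s)y[h_k(s)]\,ds=y(t)=z(R(t)).
$$
Thus $Z(\rho)=\int_\rho^\infty z[H(\sigma)]\,d\sigma$ satisfies $0<Z\le z$ for large $\rho$. Consequently $\dot Z+Z[H]\le0$ for large $\rho$, and Lemma \ref{L1} applies to \eqref{H}. \hfill$\square$

\medskip
For $0\le\alpha\le1/e$ let $\mu$ be the smallest positive root of $\mu=e^{\alpha\mu}$. Let $\nu\ge1$ be the root of $\nu e^{-\nu}=\mu e^{-2}$. Put
$$
\kappa(\alpha)=\begin{cases}
2\alpha+2/\mu-1,&0\le\alpha\le\frac12\ln2,\\
2\alpha+(\nu-2)/\mu,&\frac12\ln2<\alpha\le1/e .
\end{cases}
$$
This function is continuous, $\kappa(0)=1$ and $\kappa(1/e)=1/e$. We use the following published result, which is stated there in terms of the Lambert function.

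\begin{lemma}\label{L6}
{\rm\cite{PSS}} Let $p\ge0$ be continuous. Let $h$ be continuous and non-decreasing, with $h(t)\le t$ and $h(t)\to\infty$. Denote by $\alpha$ and $\beta$ the lower and upper limits of $\int_{h(t)}^tp(s)\,ds$. If $\alpha\le1/e$ and $\beta>\kappa(\alpha)$, then $\dot x(t)+p(t)x[h(t)]=0$ is oscillatory. The number $\kappa(\alpha)$ cannot be replaced by a smaller one.
\end{lemma}

For general equations without impulses, Chudinov proved oscillation when $\limsup K>1$ \cite{Ch1} and when $\liminf K>1/e$ (see \cite{Ch2}). The last theorem gives the optimal curve joining these two conditions.

\begin{theorem}\label{T5}
Let (a1)--(a3) hold and $\alpha=\liminf_{t\to\infty}K(t)\le1/e$. If
$$
\limsup_{t\to\infty}K(t)>\kappa(\alpha),
$$
then \eqref{e1},\eqref{e2} is oscillatory. The bound $\kappa(\alpha)$ is best possible.
\end{theorem}

{\bf Proof.} If $\alpha=0$, then $q_1(1)\ge\limsup K>1$, and Theorem \ref{T3} applies. Let $\alpha>0$. Then $R(t)\to\infty$, because $K(t)\le\int_t^\infty\sum_ka_k$.

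By the continuity of $\kappa$ we can choose $\alpha'\in(0,\alpha)$, $\beta'>\max\{\alpha',\kappa(\alpha')\}$, $\delta>0$ and points $t_i\to\infty$ such that $K(t_i)>\beta'+2\delta$. Put $\rho_i=R(t_i)$. Passing to a subsequence, we may assume that $\rho_{i+1}>\rho_i+\beta'+2\delta$.

Let $H(\sigma)=\sigma-\alpha'$ outside the intervals $I_i=(\rho_i+\alpha',\,\rho_i+\beta'+2\delta)$. Set $H(\rho_i+\beta'+\delta)=\rho_i+\delta$, and extend $H$ linearly to the rest of $I_i$. Then $H$ is continuous and strictly increasing. The lower and upper limits of $\sigma-H(\sigma)$ are $\alpha'$ and $\beta'$, so \eqref{H} is oscillatory by Lemma \ref{L6}.

It remains to check the hypothesis of Theorem \ref{T4}. If $R(t)\in H(I_i)$, then $R(t)>\rho_i$, so $t>t_i$ and
$$
R(t)+K(t)\ge\rho_i+K(t_i)>\rho_i+\beta'+2\delta\ge H^{-1}(R(t)).
$$
For all other large $t$ we have $H^{-1}(R(t))=R(t)+\alpha'\le R(t)+K(t)$. By Theorem \ref{T4}, the equation \eqref{e1},\eqref{e2} is oscillatory.

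For the equation of Lemma \ref{L6} and large $s$ we have
$$
K(h(s)-0)\le\int_{h(s)}^sp\le K(h(s)),
$$
with equality on the right when $s$ is the last point with the given value of $h$. So $K$ and this integral have the same lower and upper limits. The optimality of $\kappa(\alpha)$ therefore follows from Lemma \ref{L6}. \hfill$\square$

\end{document}
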